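\documentclass{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Monodromy in the Isotropic 3-Dimensional Harmonic Oscillator\\ from Two Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Separation of the isotropic harmonic oscillator in prolate spheroidal coordinates singles out three commuting integrals.
Chiscop, Dullin, Efstathiou and Waalkens showed that above a threshold energy this integrable system has a non-degenerate focus-focus point, Hamiltonian monodromy and quantum monodromy.
We give a short proof of their theorem.
Recording each orbit where it crosses the equatorial plane turns the system into a central force problem with a quartic Hamiltonian.
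Its regular values are found by convexity, and its monodromy matrix is read off from the winding numbers of two linear functions.
No discriminant, singular reduction or general monodromy theorem is needed.
The quantum statement then follows from the local Bohr-Sommerfeld rule.
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of the isotropic harmonic oscillator are degenerate, so further commuting observables are needed to tell its states apart.
Their joint spectrum looks locally like a lattice, but the local lattices need not fit together.
This phenomenon is called quantum monodromy \cite{CD88,VuNgoc99}.
Its classical counterpart, Hamiltonian monodromy, occurs when a basis of cycles on a Liouville torus comes back changed after transport along a loop of regular values. It rules out global action variables \cite{Duistermaat80}.

Chiscop, Dullin, Efstathiou and Waalkens \cite{CDEW} found both effects for the integrals
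\begin{equation}\label{eq:system}
H=\tfrac12|\mathbf p|^2+\tfrac12\omega^2|\mathbf r|^2,\qquad
L_z=xp_y-yp_x,\qquad
G=|\mathbf L|^2-a^2\big(p_x^2+p_y^2+\omega^2(x^2+y^2)\big),
\end{equation}
where $\mathbf r=(x,y,z)$, $\mathbf L=\mathbf r\times\mathbf p$ and $a,\omega>0$.
Here $G$ is the separation constant of prolate spheroidal coordinates with foci $(0,0,\pm a)$.
We denote the values of $(H,L_z,G)$ by $(E,l_z,g)$.
Their main result, which we are going to prove anew, is that the following holds for every $E>\frac12\omega^2a^2$.
\begin{itemize}
\item[(i)] The map $(L_z,G)$ on the space $\CC P^2$ of orbits of energy $E$ has exactly one critical value in the interior of its image, namely $(0,0)$.
Its fibre is a 2-torus with a single pinch, and the pinch is a non-degenerate focus-focus point.
Every other interior fibre is one 2-torus.
The corresponding fibres in $T^*\R^3$ are the products of these with a circle.
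\item[(ii)] The system has Hamiltonian monodromy. Along a loop around $(0,0)$ a suitable basis of cycles of the 2-torus changes by $(\alpha,\beta)\mapsto(\alpha,\beta+\alpha)$. The third cycle of the 3-torus in $T^*\R^3$, an orbit of $H$, is unchanged.
\item[(iii)] The joint spectrum of $(\hat H,\hat L_z,\hat G)$ has quantum monodromy. In the semiclassical limit a lattice cell carried around $(0,0)$ returns sheared by one unit. Hence there are no global quantum numbers, even within the eigenspace of energy $E$.
\end{itemize}
The terms in (iii) are made precise in Sec.~\ref{sec:quantum}.
We will also see that there is no monodromy at energies $0<E\le\frac12\omega^2a^2$.

In \cite{CDEW} the critical values are located with the discriminant of a sextic, and the pinched torus is obtained by singular reduction of a $T^2$ action using invariant polynomials.
Monodromy then follows from the general theorem on focus-focus fibres \cite{Matveev96,Zung97}.
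This last step can be replaced by the Duistermaat-Heckman formula \cite{Zung02}, or by a Chern number computed from the fixed points of a circle action \cite{EM17,MBE20}.
These routes also rest on a general theorem, and one still has to find the regular values and their fibres first.
Up to constants, $G$ is the Hamiltonian of a spin-1 condensate for which Lamacraft had found monodromy \cite{Lamacraft11}. Related systems on $\CC P^2$ are studied in \cite{LFP23}.

The proof below has two ingredients, and both have precedents.
The first is a canonical chart in which $-G$ becomes a champagne bottle \cite{Bates91} with a position dependent mass.
Hamiltonians of this form are familiar as classical limits of boson models \cite{Macek06,PBI08}.
The second is a pair of linear functions $w_\pm$, one without zeros on the tori with $l_z\ge0$ and the other without zeros on the tori with $l_z\le0$.
The forms $\ud\arg w_\pm$ are rotation forms in the sense of Efstathiou, Giacobbe, Marde\v{s}i\'c and Sugny \cite{EGMS17}, who compute monodromy from the residues of one such form.
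We use two of them, as in the gluing description of the circle bundle of \cite{EM17}, and so never meet a pole.
What remains is to look at two plane curves.
The only global result needed for (i) and (ii) is Ehresmann's lemma that a proper submersion is a locally trivial fibration.

The plan is the following.
Sec.~\ref{sec:section} introduces the chart and identifies the focus-focus point.
Sec.~\ref{sec:classical} completes the proof of (i) and proves (ii).
Statement (iii) is derived in Sec.~\ref{sec:quantum}, and Sec.~\ref{sec:discussion} contains some closing remarks.

\section{The classical system on the equatorial section}
\label{sec:section}

The canonical scaling $(\mathbf r,\mathbf p)\mapsto(\sqrt\omega\,\mathbf r,\mathbf p/\sqrt\omega)$ replaces $(\omega,E,a^2)$ by $(1,E/\omega,\omega a^2)$.
We therefore set $\omega=1$, fix $E>0$, and write
\[
\kappa=2E-a^2,\qquad q=x+\ui y,\qquad p=p_x+\ui p_y .
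\]
The energy is above the threshold exactly when $\kappa>0$.
The functions \eqref{eq:system} commute, because $G$ is built from integrals of $H$ and is invariant under rotation about the $z$ axis.

The flow of $H$ has period $2\pi$ and rotates the $(z,p_z)$ plane uniformly.
So every orbit on which $(z,p_z)\ne0$ passes exactly once through the section $z=0$, $p_z>0$.
At energy $E$ this section is the ball
\[
B=\{(q,p)\in\CC^2:\ |q|^2+|p|^2<2E\},
\]
on which the symplectic form restricts to $\ud x\wedge\ud p_x+\ud y\wedge\ud p_y$.
Thus $B$ is a dense canonical chart of the orbit space.
The flow identifies the part $(z,p_z)\ne0$ of the energy surface with $S^1\times B$, and $L_z$ and $G$ do not depend on the first factor.

For $z=0$ we have $L_x^2+L_y^2=|q|^2p_z^2$ and $p_z^2=2E-|q|^2-|p|^2$. Hence on $B$
\begin{equation}\label{eq:product}
L_z=\mathrm{Im}(\bar qp),\qquad
G=L_z^2-2a^2E+(a^2+|q|^2)(2E-|q|^2-|p|^2).
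\end{equation}
Multiplying out and using $|q|^2|p|^2=(\mathrm{Re}\,\bar qp)^2+L_z^2$ gives
\begin{equation}\label{eq:bottle}
G=\kappa|q|^2-a^2|p|^2-|q|^4-(\mathrm{Re}\,\bar qp)^2 .
\end{equation}
We use these polynomials to define $F=(L_z,G)$ on all of $\CC^2$, and put $T_{l_z,g}=F^{-1}(l_z,g)$.
By \eqref{eq:product} the ball $B$ is precisely the set where $G>L_z^2-2a^2E$.
By \eqref{eq:system} the omitted orbits, those with $z=p_z=0$, satisfy $G=L_z^2-2a^2E$.
Consequently, for $g>l_z^2-2a^2E$, the set $T_{l_z,g}$ is the whole fibre in $\CC P^2$, and $S^1\times T_{l_z,g}$ is the whole fibre in $T^*\R^3$.

The origin of $B$ represents the oscillation along the $z$ axis, and $\ud F$ vanishes there.
If $\kappa=b^2$ with $b>0$, then $Q=(ap+bq)/\sqrt{2ab}$ and $P=(ap-bq)/\sqrt{2ab}$ are canonical coordinates in which
\[
L_z=\mathrm{Im}(\bar QP),\qquad G=-2ab\,\mathrm{Re}(\bar QP)+\text{quartic terms}.
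\]
These quadratic parts are the normal form that defines a non-degenerate focus-focus point.

\section{Bifurcation diagram and monodromy}
\label{sec:classical}

We first describe the fibres with $l_z=0$ and then find the regular values. The monodromy will follow by comparing two fibres with $l_z=0$.

\subsection{The planar motions ($l_z=0$)}
\label{sec:planar}

The two linear functions announced in the Introduction are
\begin{equation}\label{eq:w}
w_\pm=q\mp\ui p,\qquad\text{with}\qquad |w_\pm|^2=|q|^2+|p|^2\pm2L_z .
\end{equation}
Let $\alpha$ denote the cycle traced out by the rotation $(q,p)\mapsto\ue^{\ui\varphi}(q,p)$, $0\le\varphi\le2\pi$, which is the flow of $L_z$.

The equation $L_z=0$ says that $(q,p)=\ue^{\ui\varphi}(s,t)$ with $s$ and $t$ real.
Away from the origin this representation is unique up to $(\varphi,s,t)\mapsto(\varphi+\pi,-s,-t)$.
By \eqref{eq:bottle} the fibre $T_{0,g}$ is therefore obtained by rotating the plane curve
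\begin{equation}\label{eq:curve}
(a^2+s^2)\,t^2=\kappa s^2-s^4-g .
\end{equation}
For $\kappa>0$ these curves form the phase portrait of a double well. We need three cases.

\emph{Upper fibres: $\kappa>0$ and $0<g<\kappa^2/4$.}
The curve consists of an oval $\beta$ in the half plane $s>0$ and its image under $(s,t)\mapsto(-s,-t)$.
Hence $T_{0,g}\cong S^1\times\beta$ is a torus with basis of cycles $(\alpha,\beta)$.
Since $\mathrm{Re}\,w_\pm=s>0$ on $\beta$, \emph{both $w_+$ and $w_-$ have winding number zero along $\beta$}.

\emph{The singular fibre: $\kappa>0$ and $g=0$.}
The curve is a figure eight with its node at the origin.
Rotating the lobe $s\ge0$ gives a torus in which one circle, the orbit of the node, is collapsed to a point.
So $T_{0,0}$ is a torus pinched once, at the focus-focus point.

\emph{Lower fibres: any $\kappa$ and $-2a^2E<g<0$.}
Writing $s+\ui t=r\ue^{\ui\theta}$ we have
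\[
G=(2E\cos^2\theta-a^2)\,r^2-r^4\cos^2\theta .
\]
This is a concave function of $r^2$ which equals $0$ at $r^2=0$ and $-2a^2E$ at $r^2=2E$, so it takes the value $g$ exactly once.
The fibre is thus parametrized by the angles $(\varphi,\theta)$ modulo the shift by $(\pi,\pi)$.
Now $w_\pm=r\ue^{\ui(\varphi\mp\theta)}$, and this shift generates the kernel of the covering $(\varphi,\theta)\mapsto(\varphi-\theta,\varphi+\theta)$ of the torus.
It follows that
\begin{equation}\label{eq:coordinates}
(\arg w_+,\arg w_-):T_{0,g}\to S^1\times S^1
\end{equation}
is a continuous bijection of compact spaces, and hence a homeomorphism.
In particular, \emph{the two winding numbers identify $H_1(T_{0,g},\Z)$ with $\Z^2$}, and $\alpha=(1,1)$.

\subsection{The regular values (general $l_z$)}
\label{sec:regular}

Where $q\ne0$ we use canonical polar coordinates $(\rho,\varphi,p_\rho,l_z)$ with $q=\rho\,\ue^{\ui\varphi}$. Then \eqref{eq:bottle} reads
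\begin{equation}\label{eq:polar}
G=W(l_z,\rho^2)-(a^2+\rho^2)\,p_\rho^2,\qquad
W(l_z,u)=\kappa u-u^2-\frac{a^2l_z^2}{u}.
\end{equation}
The function $l_z^2/u$ is convex on the half plane $u>0$, so $W$ is jointly concave.
Therefore $g_{\max}(l_z)=\sup_{u>0}W(l_z,u)$ is a finite concave function, and
\[
D=\{(l_z,g):\ l_z^2-2a^2E<g<g_{\max}(l_z)\}
\]
is open and convex.
We have $g_{\max}(0)=\kappa^2/4$ for $\kappa>0$ and $g_{\max}(0)=0$ otherwise.
So $D$ contains $(0,0)$ if and only if $\kappa>0$.

Every value in $D^*=D\setminus\{(0,0)\}$ is regular.
Indeed, at a critical point of $F$ with $q\ne0$, Eq.~\eqref{eq:polar} gives $p_\rho=0$ and $\partial_uW=0$.
By concavity $g=g_{\max}(l_z)$, so the value is not in $D$.
At a point with $q=0$ the differentials $\ud L_z=p_y\,\ud x-p_x\,\ud y$ and $\ud G=-2a^2(p_x\,\ud p_x+p_y\,\ud p_y)$ are independent unless $p=0$.

Since $F^{-1}(D)\subset B$ is bounded, $F$ is a proper submersion over the connected set $D^*$, and hence a locally trivial fibration.
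By \eqref{eq:coordinates} one fibre is a 2-torus, and so all of them are.
Moreover, \eqref{eq:product} and \eqref{eq:polar} give $L_z^2-2a^2E\le G\le g_{\max}(L_z)$ on a dense subset of $\CC P^2$, and hence everywhere.
So $D$ is the interior of the image of $\CC P^2$, and the boundary values are necessarily critical.
This completes the proof of (i).
For $\kappa\le0$ the set $D^*=D$ is convex, and there is no monodromy.

\subsection{Monodromy}
\label{sec:monodromy}

Let $\kappa>0$. A small circle about $(0,0)$ generates the fundamental group of $D^*$.
It meets the line $l_z=0$ at an upper fibre $T_{0,\varepsilon}$ and at a lower fibre $T_{0,-\varepsilon}$.
We transport the basis $(\alpha,\beta)$ from the upper to the lower fibre along the half circle $\pm l_z\ge0$.
The rotation cycle $\alpha$ is defined on every fibre, so the result is a basis $(\alpha,\beta_\pm)$.

By \eqref{eq:w} the function $w_\pm$ has no zero over the half circle $\pm l_z\ge0$.
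Its winding number along the transported cycle $\beta$ therefore stays zero.
In the coordinates \eqref{eq:coordinates} on the lower fibre this means that
\[
\alpha=(1,1),\qquad \beta_+=(0,j),\qquad \beta_-=(k,0)
\]
for some integers $j$ and $k$.
The two bases have determinants $j$ and $-k$, each of which must be $\pm1$.
The signs agree, because the regular level sets of a map $\R^4\to\R^2$ are coherently oriented and transport preserves this orientation.
After reversing $\beta$ if necessary we have $j=1$ and $k=-1$, and so
\begin{equation}\label{eq:monodromy}
\beta_+=\beta_-+\alpha .
\end{equation}
Going down through $l_z\ge0$ and back up through $l_z\le0$ thus takes $(\alpha,\beta)$ to $(\alpha,\beta+\alpha)$.
In $T^*\R^3$ the whole bundle is multiplied by the factor $S^1$ of Sec.~\ref{sec:section}, so the third cycle is unchanged.
This proves (ii).

\section{Quantum monodromy}
\label{sec:quantum}

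The operators $\hat H$, $\hat L_z$ and $\hat G$ are obtained from \eqref{eq:system} by substituting $\mathbf p=-\ui\hbar\nabla$, with $|\mathbf L|^2$ replaced by $\hat L_x^2+\hat L_y^2+\hat L_z^2$.
They commute for the same reason as the classical functions.
The eigenvalues of $\hat H$ are $\hbar(n+\frac32)$, $n=0,1,2,\dots$.
We fix $a$ and $E>\frac12a^2$ and take the semiclassical limit along $\hbar=E/(n+\frac32)$, $n\to\infty$.
Up to scaling this is the limit of large energy with $\hbar$ and $a^2/E$ fixed.
Let $\Sigma_n\subset\R^2$ be the joint spectrum of $(\hat L_z,\hat G)$ on the eigenspace $\hat H=E$.

\subsection{Quantum numbers and lattice cells}

A finite set can always be enumerated, so the point of quantum numbers is that they vary regularly with the eigenvalues (cf.~\cite{VuNgoc99,DHV}).
By \emph{quantum numbers on an open set} $U\subset D^*$ we mean a sequence of smooth maps $f_n:U\to\R^2$ with two properties, both uniform on compact subsets of $U$.
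First, $f_n$ converges in $C^1$ to a local diffeomorphism $f$.
Second, every point of either of the sets $\Sigma_n$ and $f_n^{-1}(\hbar\Z^2)$ lies within $o(\hbar)$ of the other set.
The label of $\lambda\in\Sigma_n$ is then the integer vector nearest to $f_n(\lambda)/\hbar$.

The lattice seen in the spectrum near $c\in D^*$ can be defined without labels.
Let $\Lambda_c$ be the set of all limits of $(\lambda_n'-\lambda_n)/\hbar$, where $\lambda_n,\lambda_n'\in\Sigma_n$ tend to $c$.
If there are quantum numbers on $U$, then
\begin{equation}\label{eq:lattice}
\Lambda_c=\ud f(c)^{-1}\Z^2\qquad\text{for all } c\in U .
\end{equation}
To see this, note that errors $o(\hbar)$ do not affect the limits, so that we may take $\lambda_n$ and $\lambda_n'$ in $f_n^{-1}(\hbar\Z^2)$. Then
\[
\frac{f_n(\lambda_n')-f_n(\lambda_n)}{\hbar}=\big(\ud f(c)+o(1)\big)\,\frac{\lambda_n'-\lambda_n}{\hbar}.
\]
The left hand side is an integer vector, and by the inverse function theorem any prescribed integer vector can be realized for all large $n$. This gives \eqref{eq:lattice}.

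In particular, quantum numbers on $U$ provide a basis of $\Lambda_c$, that is, a lattice cell, which depends continuously on $c\in U$.
Quantum monodromy is the change of such a cell under continuous transport along a loop.

\subsection{The defect of the joint spectrum}

We use the local Bohr-Sommerfeld rule in the following form \cite{Charbonnel88,VuNgoc00} (see also \cite{DHV}).
Consider $N$ commuting self-adjoint operators on $L^2(\R^N)$ whose Weyl symbols $F_i+O(\hbar^2)$ are polynomials in $(\mathbf r,\mathbf p,\hbar)$.
Suppose that they have degree at most $d$ in $(\mathbf r,\mathbf p)$, and that one of the $F_i$ is elliptic of degree $d>0$.
Then, near a regular value of $(F_1,\dots,F_N)$ whose fibre is a single torus, the joint eigenvalues coincide up to $O(\hbar^2)$ with the solutions of
\begin{equation}\label{eq:BS}
I_{\gamma_i}:=\frac1{2\pi}\oint_{\gamma_i}\mathbf p\cdot\ud\mathbf r=\hbar\Big(k_i+\frac{\mu_i}{4}\Big),\qquad k_i\in\Z,\quad i=1,\dots,N .
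\end{equation}
Here the $\gamma_i$ are a basis of cycles, the integers $\mu_i$ are their Maslov indices, and the actions $I_{\gamma_i}$ are local coordinates on the space of values.
The rule concerns the neighbourhood of one regular torus and holds whether or not there is monodromy.

By (i) the rule applies to $(\hat H^2,\hat L_z,\hat G)$, with $d=4$, over every point of $D^*$.
The condition on the symbols holds because these operators are linear combinations of quadratic Weyl operators and their squares.
Since $\hat H>0$, passing from $\hat H^2$ to $\hat H$ only reparametrizes the energy.
We take for $\gamma_1$ the orbit of $H$, whose action is the energy, and for $\gamma_2,\gamma_3$ a basis of cycles of $T_c$.
Both the exact energies and those given by \eqref{eq:BS} are spaced by $\hbar$, so selecting the eigenspace $\hat H=E$ amounts to fixing $k_1$.
The other two conditions then say that
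\[
f_n=(I_{\gamma_2},I_{\gamma_3})-\tfrac14\hbar\,(\mu_2,\mu_3),
\]
with the actions taken at energy $E$, are quantum numbers near $c$.

It now follows from \eqref{eq:lattice} that for every $c\in D^*$ the set $\Lambda_c$ is the lattice dual to $H_1(T_c,\Z)$ under the pairing $(\gamma,v)\mapsto\ud I_\gamma(c)\,v$, which is continuous in $c$.
Let $(v_\alpha,v_\beta)$ be the cell dual to $(\alpha,\beta)$.
After one turn along the loop of Sec.~\ref{sec:monodromy} it has become the cell dual to $(\alpha,\beta+\alpha)$, so
\[
(v_\alpha,v_\beta)\longmapsto(v_\alpha-v_\beta,\;v_\beta).
\]
Hence no continuous choice of cell exists along a loop in $D^*$ that winds around $(0,0)$, and there are no quantum numbers on any open set containing such a loop.
If $k_1$ is not fixed, the same argument applies to the three-dimensional joint spectrum, whose cell has a third vector that returns unchanged.
This proves (iii).

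\section{Discussion}
\label{sec:discussion}

The spheroidal coordinates serve to discover the integral $G$, but they play no role in the proof.
On the equatorial section the threshold $E=\frac12\omega^2a^2$ is simply the energy at which the potential $s^4-\kappa s^2$ in \eqref{eq:curve} turns from a single well into a double well.
Below it every oval surrounds the origin of the phase plane.
Above it there are also ovals that do not, and the two winding numbers turn this difference into Eq.~\eqref{eq:monodromy}.

Tori obtained by rotating these two kinds of ovals are known in symplectic topology as tori of Clifford and of Chekanov type, and fibrations that pass from one type to the other through a pinched torus appear in \cite{EP97,Auroux07}.
The planar motions of the oscillator are a mechanical instance of this picture.

\begin{thebibliography}{99}

\bibitem{CD88}
R.~Cushman and J.~J. Duistermaat, \emph{The quantum mechanical spherical pendulum}, Bull. Amer. Math. Soc. \textbf{19}, 475 (1988).

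\bibitem{VuNgoc99}
S.~V\~u Ng\d{o}c, \emph{Quantum monodromy in integrable systems}, Commun. Math. Phys. \textbf{203}, 465 (1999).

\bibitem{Duistermaat80}
J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33}, 687 (1980).

\bibitem{CDEW}
I.~Chiscop, H.~R. Dullin, K.~Efstathiou, and H.~Waalkens, \emph{Quantum monodromy in the isotropic 3-dimensional harmonic oscillator}, arXiv:1808.08908 (2018). See also \emph{A Lagrangian fibration of the isotropic 3-dimensional harmonic oscillator with monodromy}, J. Math. Phys. \textbf{60} (2019).

\bibitem{Matveev96}
V.~S. Matveev, \emph{Integrable Hamiltonian systems with two degrees of freedom. The topological structure of saturated neighbourhoods of points of focus-focus and saddle-saddle type}, Sb. Math. \textbf{187}, 495 (1996).

\bibitem{Zung97}
N.~T. Zung, \emph{A note on focus-focus singularities}, Differential Geom. Appl. \textbf{7}, 123 (1997).

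\bibitem{Zung02}
N.~T. Zung, \emph{Another note on focus-focus singularities}, Lett. Math. Phys. \textbf{60}, 87 (2002), arXiv:math/0110148.

\bibitem{EM17}
K.~Efstathiou and N.~Martynchuk, \emph{Monodromy of Hamiltonian systems with complexity 1 torus actions}, J. Geom. Phys. \textbf{115}, 104 (2017).

\bibitem{MBE20}
N.~Martynchuk, H.~W. Broer, and K.~Efstathiou, \emph{Hamiltonian monodromy and Morse theory}, Commun. Math. Phys. \textbf{375}, 1373 (2020), arXiv:1901.00705.

\bibitem{Lamacraft11}
A.~Lamacraft, \emph{Spin 1 microcondensate in a magnetic field: semiclassics and exact solution}, arXiv:1101.1006 (2011).

\bibitem{LFP23}
Y.~Le Floch and J.~Palmer, \emph{Families of four-dimensional integrable systems with $S^1$-symmetries}, arXiv:2307.10670 (2023).

\bibitem{Bates91}
L.~M. Bates, \emph{Monodromy in the champagne bottle}, Z. Angew. Math. Phys. \textbf{42}, 837 (1991).

\bibitem{Macek06}
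M.~Macek, P.~Cejnar, J.~Jolie, and S.~Heinze, \emph{Evolution of spectral properties along the O(6)-U(5) transition in the interacting boson model. II. Classical trajectories}, Phys. Rev. C \textbf{73}, 014307 (2006), arXiv:nucl-th/0504017.

\bibitem{PBI08}
F.~P\'erez-Bernal and F.~Iachello, \emph{Algebraic approach to two-dimensional systems: Shape phase transitions, monodromy, and thermodynamic quantities}, Phys. Rev. A \textbf{77}, 032115 (2008).

\bibitem{EGMS17}
K.~Efstathiou, A.~Giacobbe, P.~Marde\v{s}i\'c, and D.~Sugny, \emph{Rotation forms and local Hamiltonian monodromy}, J. Math. Phys. \textbf{58}, 022902 (2017), arXiv:1608.01579.

\bibitem{DHV}
M.~Dauge, M.~A. Hall, and S.~V\~u Ng\d{o}c, \emph{Asymptotic lattices, good labellings, and the rotation number for quantum integrable systems}, arXiv:1904.10668 (2019), Sec.~3.

\bibitem{Charbonnel88}
A.-M. Charbonnel, \emph{Comportement semi-classique du spectre conjoint d'op\'erateurs pseudodiff\'erentiels qui commutent}, Asymptotic Anal. \textbf{1}, 227 (1988).

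\bibitem{VuNgoc00}
S.~V\~u Ng\d{o}c, \emph{Bohr-Sommerfeld conditions for integrable systems with critical manifolds of focus-focus type}, Comm. Pure Appl. Math. \textbf{53}, 143 (2000), arXiv:math/9810137. Only the conditions at regular values are used here.

\bibitem{EP97}
Y.~Eliashberg and L.~Polterovich, \emph{The problem of Lagrangian knots in four-manifolds}, in \emph{Geometric Topology (Athens, GA, 1993)} (Amer. Math. Soc., Providence, 1997), p.~313.

\bibitem{Auroux07}
D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. \textbf{1}, 51 (2007).

\end{thebibliography}

\end{document}
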